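\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Question}[Th]{Question}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\td}{trd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\GG}{\mathbb G}
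\newcommand{\OO}{\mathcal O}
\newcommand{\ACal}{\mathcal A}
\newcommand{\BCal}{\mathcal B}
\newcommand{\HCal}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\simeq}
\newcommand{\wh}{\widehat}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Lifting Fourier-Mukai partners of abelian varieties]{Lifting Fourier-Mukai Partners of Abelian Varieties: a Classification by Newton Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every characteristic $p>0$, the Newton polygons for which any two derived equivalent abelian varieties admit derived equivalent lifts to characteristic $0$. They are the supersingular polygons and the polygons of height less than $2$ at the midpoint. In particular, such lifts always exist in dimension at most $4$, and there are counterexamples in every dimension at least $5$. Along the way we find the exact range in which the lifting theorem of Mumford, Norman and Oort extends from one line bundle to powers of two line bundles.
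\end{abstract}
\tableofcontents

\section{Introduction}
Much of what is known about derived equivalences in characteristic $p$ is proved by lifting them to characteristic $0$. Lieblich and Olsson introduced this method for K3 surfaces in odd characteristic, and showed that every Fourier-Mukai partner is a moduli space of sheaves (\cite{LO}). Lifting arguments for abelian surfaces appear in \cite{HLT} and \cite{LZ}. In arbitrary dimension, Kurama proved that for $p>2$ every Fourier-Mukai equivalence between \emph{ordinary} abelian varieties extends to their canonical lifts (\cite[Theorem 1.1]{Kurama}).

Every abelian variety lifts to characteristic $0$ (\cite{NO}). One can therefore ask, without any ordinarity assumption, whether two Fourier-Mukai partners can be lifted so that they remain partners. We answer this question for every Newton polygon.

Let $k$ be an algebraically closed field of characteristic $p>0$; the case $p=2$ is allowed throughout. We say that two abelian varieties over $k$ \textbf{lift together} if they are the special fibers of abelian schemes over a finite extension $V$ of $W(k)$ which are $V$-relative Fourier-Mukai partners. For a symmetric Newton polygon $\nu$ with slopes $s_1\le\dots\le s_{2g}$, we put
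\[
w(\nu)=\sum_{i=1}^{2g}\min(s_i,1-s_i)=2(s_1+\dots+s_g).
\]
This is an integer between $0$ and $g$, equal to twice the height of $\nu$ at its midpoint. It is $0$ exactly when $\nu$ is ordinary and $g$ exactly when $\nu$ is supersingular. Derived equivalent abelian varieties are isogenous, so they have the same Newton polygon.

\begin{Th}[Lifting Fourier-Mukai partners; Propositions \ref{SmallCase}, \ref{SSCase}, \ref{Counter}]\label{Main}
Let $\nu$ be a symmetric Newton polygon of dimension $g$.
\begin{enumerate}
\item If $w(\nu)\le3$, or if $\nu$ is supersingular, then any two derived equivalent abelian varieties over $k$ with Newton polygon $\nu$ lift together.
\item In all other cases, if $k$ has transcendence degree at least $g(g+1)/2$ over $\mathbb F_p$, there are derived equivalent abelian varieties $A,B$ over $k$ with Newton polygon $\nu$ such that no lifts of $A$ and $B$ have derived equivalent geometric generic fibers.
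\end{enumerate}
\end{Th}

A polygon of $p$-rank $f$ has $w(\nu)\le g-f$, with equality when all its slopes are $0$, $1/2$ or $1$. This gives two sharp bounds:

\begin{Cor}\label{MainCor}
Derived equivalent abelian varieties of dimension $g$ lift together if $g\le4$, and also if their $p$-rank is at least $g-3$. For every $p$ and every $g\ge5$, there are derived equivalent abelian varieties of dimension $g$ and $p$-rank $g-4$ which do not lift together.
\end{Cor}

\begin{Rem}
Part (1) lifts a pair of varieties. Equivalently, it lifts a given equivalence after composing it with an autoequivalence. The lifts depend on the pair, and $V$ may be ramified. In the ordinary case \cite{Kurama} gives more, since all kernels extend to the canonical lifts over $W(k)$. See \cite{Sri} for the lifting of autoequivalences, and \cite{Moore} for equivalences between canonical lifts of ordinary Calabi-Yau varieties.
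\end{Rem}

The bound on $w(\nu)$ comes from a statement that does not mention derived categories. By the theorem of Mumford, Norman and Oort, an abelian variety can be lifted along with any one ample line bundle (\cite{NO}). For two line bundles we prove:

\begin{Th}[Lifting two line bundles; Corollaries \ref{LiftPair}, \ref{NoTwoBundles}]\label{MainBundles}
Let $\nu$ be a symmetric Newton polygon. The following are equivalent:
\begin{enumerate}
\item $w(\nu)\le3$.
\item For every algebraically closed field of characteristic $p$, every abelian variety $A$ over it with Newton polygon $\nu$, and all line bundles $M_1,M_2$ on $A$ with $M_1$ ample, there is a lift of $A$ to which positive powers of $M_1$ and $M_2$ extend.
\end{enumerate}
\end{Th}

Here is the idea of the proofs. We show that every partner of $A$ is cut out of $A\times\wh A$ by a $2\times2$ matrix over a totally real algebra $F\subset\End^0(A)$. Strong approximation then reduces the problem to lifting a polarization and the action of $F$ up to isogeny, along with one idempotent of $A[p^\infty]$. The essential case is $[F:\Q]=g$. Abelian varieties with such an action depend on $g$ parameters in characteristic $0$. In characteristic $p$ the number is $g-w(\nu)+r(\nu)$, where $r(\nu)$ is the dimension of a Rapoport-Zink space, and it exceeds $g$ exactly when $w(\nu)\ge4$. If it does not exceed $g$, counting equations produces a lift. If it does, a generic member has no lift with an action of $F$. Supersingular varieties escape this obstruction because each of their partners can be reached with $F=\Q$ or $F=\Q\times\Q$.

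The description of partners through $A\times\wh A$ is due to Orlov and Polishchuk (\cite{Orlov}, \cite{Pol}) and rests on work of Mukai (\cite{Mukai}). Counting equations against a dimension bound is the method of \cite{NO}. Obstructing lifts through fields of definition is an idea of Oort (\cite{OortCM}). Our parameter count follows Oort's product structure on Newton strata (\cite{OortFol}) and Chai's description of leaves with two slopes, in the form given in \cite{CS}.

Our counterexamples need a transcendental ground field, and we do not settle the following:
\begin{Question}
Are there derived equivalent abelian varieties over $\Fpb$ which do not lift together?
\end{Question}

\subsection*{Organization of the paper}
\S\ref{secProj} describes Fourier-Mukai partners by projectors and proves a criterion for lifting together. \S\ref{secDim} contains the parameter count. The first part of Theorem \ref{Main} is proved in \S\ref{secSmall} and \S\ref{secSS}, and the second in \S\ref{secCounter}. The two implications of Theorem \ref{MainBundles} are proved in \S\ref{secSmall} and \S\ref{secCounter}.

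\subsection*{Conventions}
A \textbf{lift} of an abelian variety $A$ over $k$ is an abelian scheme over a discrete valuation ring of characteristic $0$, with residue field $k'\supset k$, whose special fiber is identified with $A_{k'}$. It is a \textbf{finite lift} if the ring is finite over $W(k)$. For relative Fourier-Mukai equivalences we follow \cite[\S2]{Kurama}.

We write $\Hom^0$ and $\End^0$ for $\Hom\otimes\Q$ and $\End\otimes\Q$, and identify $\NS(A)_\Q$ with the symmetric elements of $\Hom^0(A,\wh A)$. A \textbf{$\Q$-polarization} is an ample class in $\NS(A)_\Q$. A quasi-homomorphism \textbf{lifts up to isogeny} if a nonzero integer multiple of it lifts. The slope of an isoclinic $p$-divisible group is its dimension divided by its height, and $G^t$ is the Serre dual of $G$. We write $w(A)$ and $w(G)$ for the value of $w$ on the Newton polygon. The letter $\Omega$ denotes an algebraically closed field.

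\section{Fourier-Mukai partners and Lagrangian projectors}\label{secProj}

\subsection{A numerical criterion}
In this subsection and the next, $\Omega$ has arbitrary characteristic. Let $A,B$ be abelian varieties of dimension $g$ over $\Omega$. Consider a vector bundle $E=\pi_*M$, where $\pi:C\to A\times B$ is an isogeny and $M$ is a line bundle on $C$. It has rank $n=\deg\pi$. Its slope $\delta=c_1(E)/n$ is characterized by $\pi^*\delta=[M]$, and $\operatorname{ch}(E)=n\exp(\delta)$ numerically. Let $\varphi\in\Hom^0(A,\wh B)$ be the mixed component of $\delta$.

\begin{Lemma}\label{Numerical}
If $n^2\deg\varphi=1$, then $\Phi_E$ is an equivalence.
\end{Lemma}
\begin{proof}
Write $E_a=E|_{\{a\}\times B}$, and $P_\xi$ for the line bundle attached to $\xi\in\wh B$. Translating $M$ and using the projection formula, we get
\[
E_{a+mx}\iso E_a\otimes P_{(m\varphi)(x)}\qquad(a,x\in A(\Omega))
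\]
for a fixed sufficiently divisible integer $m$. The bundle $E^\vee\otimes E$ is homogeneous, so it is an iterated extension of algebraically trivial line bundles (\cite[Theorem 4.17]{Mukai}). As $m\varphi$ is an isogeny, for fixed $a$ there are only finitely many $a'$ with $\Ext^*(E_{a'},E_a)\ne0$.

Let $\Psi$ be the left adjoint of $\Phi_E$; its kernel is $E^\vee[g]$. The complex
\[
\Psi\Phi_E(\OO_a)=Rp_{A*}(E^\vee\otimes p_B^*E_a)[g]
\]
has finite support, and is locally a complex of free modules in degrees $[-g,0]$. By the acyclicity lemma it is a sheaf. By Riemann-Roch its length is
\[
n^2\Bigl|\int_{A\times B}\exp(-\delta+p_B^*(\delta|_B))\Bigr|=n^2\deg\varphi=1,
\]
since only the top power of the mixed part of $\delta$ contributes to the integral. The counit $\Psi\Phi_E(\OO_a)\to\OO_a$ is nonzero, hence an isomorphism. The counit comes from a map of kernels, whose cone therefore vanishes. So $\Phi_E$ is fully faithful. The same argument applied to $E^\vee\iso\pi_*M^{-1}$ shows that $\Psi$ is fully faithful.
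\end{proof}

\subsection{Lagrangian projectors}
For an abelian scheme $A$, put $X_A=A\times\wh A$. For a quasi-homomorphism $f:X_A\to X_B$, we define $f^\dagger:X_B\to X_A$ by
\[
f=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
f^\dagger=\begin{pmatrix}\wh d&-\wh b\\-\wh c&\wh a\end{pmatrix}.
\]
This is the adjoint of $f$ for the skew isomorphisms $\psi:X_A\to\wh{X_A}$, $(x,\xi)\mapsto(-\xi,x)$. An \textbf{isometry} is an isomorphism with $f^\dagger=f^{-1}$.

\begin{Def}
A \textbf{Lagrangian projector} is an idempotent $e\in\End(X_A)$ such that $e^\dagger=1-e$.
\end{Def}

The basic example is $e_1=\mat1000$. If $e$ is a Lagrangian projector with image $B$, then $X_A=B\times\ker e$ and $\psi$ restricts to zero on each factor. Hence $\psi$ identifies $\ker e$ with $\wh B$, and there is an isometry $f:X_A\to X_B$ with $e=f^{-1}e_1f$.

\begin{Lemma}\label{Transverse}
A Lagrangian projector over $\Omega$ is conjugate, under an isometry of $X_A$, to one for which $\im e\cap A$ is finite. It is also conjugate to one for which $\ker e\cap\wh A$ is finite.
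\end{Lemma}
\begin{proof}
With $f$ as above, $\im e$ is the kernel of the surjection $(c,d):X_A\to\wh B$, and $c\wh d=d\wh c$. Let $\lambda$ be a $\Q$-polarization of $A$, and put $d'=d\lambda$. Write $*$ for adjoints with respect to $\lambda$ and a polarization of $\wh B$. Then $cd'^*=d'c^*$, so
\[
(c+\sqrt{-1}\,d')(c^*-\sqrt{-1}\,d'^*)=cc^*+d'd'^*.
\]
The right side is a quasi-isogeny, since $(c,d')$ is surjective. The degree is a multiplicative polynomial function, so the polynomial $t\mapsto\deg(c+td\lambda)$ is nonzero. Thus $\im e$ has finite intersection with the graph of $t\lambda$ for all but finitely many $t\in\Q$. The same holds for $\ker e=\im(1-e)$.

The graph of $t\lambda$ is the image of $A$ under $\mat10{t\lambda}1$, and the image of $\wh A$ under $\mat1{(t\lambda)^{-1}}01$. Each of these matrices is an isometry for infinitely many $t$.
\end{proof}

The next proposition is the criterion of Orlov and Polishchuk. We include the construction of the kernel, following \cite[\S4]{Orlov}, because we need it in this form and in all characteristics.

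\begin{Prop}\label{OP}
Two abelian varieties $A,B$ over $\Omega$ are derived equivalent if and only if $B$ is isomorphic to the image of a Lagrangian projector of $X_A$. In that case there is a kernel $\pi_*M$ satisfying the hypothesis of Lemma \ref{Numerical}.
\end{Prop}
\begin{proof}
An equivalence induces an isometry $f:X_A\to X_B$ (\cite[Theorem 2.19]{Orlov}), and $f^{-1}e_1f$ is a Lagrangian projector with image $B$.

Conversely, given a projector with image $B$, Lemma \ref{Transverse} provides an isometry $f=\mat abcd$ for which $b:\wh A\to B$ is an isogeny. The relation $f^\dagger=f^{-1}$ shows that
\[
\delta=\begin{pmatrix}b^{-1}a&-b^{-1}\\-\wh b^{-1}&db^{-1}\end{pmatrix}\in\Hom^0(A\times B,\wh A\times\wh B)
\]
is symmetric, and that its graph is the image of the embedding
\[
X_A\longrightarrow A\times B\times\wh A\times\wh B,\qquad(x,\xi)\longmapsto(x,\ ax+b\xi,\ -\xi,\ cx+d\xi).
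\]
This graph has degree $\deg b$ over $A\times B$. By \cite[Theorems 5.8 and 7.11]{Mukai}, any class $\delta\in\NS(A\times B)_\Q$ is the slope of a simple bundle of the form $\pi_*M$, the square of whose rank is the degree of the graph of $\delta$ over $A\times B$. For this bundle $n^2=\deg b$ and $\varphi=-\wh b^{-1}$, so Lemma \ref{Numerical} applies.
\end{proof}

\begin{Cor}\label{Relative}
Let $\ACal$ be an abelian scheme over a finite extension $V$ of $W(k)$, and let $\BCal$ be the image of a Lagrangian projector of $X_\ACal$. After a finite extension of $V$, the schemes $\ACal$ and $\BCal$ are $V$-relative Fourier-Mukai partners.
\end{Cor}
\begin{proof}
Being a direct factor of $X_\ACal$, the scheme $\BCal$ is abelian. Apply Proposition \ref{OP} to the geometric generic fibers, and enlarge $V$ so that $C,\pi,M$ are defined over its fraction field. Then $C$ has good reduction, and $\pi$ and $M$ extend over $V$. The numbers $n$ and $\deg\varphi$ are the same on both fibers. By Lemma \ref{Numerical} the extended bundle $\pi_*M$ gives an equivalence on the special fiber, hence a relative equivalence by \cite[Corollary 2.7]{Kurama}.
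\end{proof}

\begin{Def}
A \textbf{real pair} $(\lambda,F)$ on $A$ consists of a $\Q$-polarization $\lambda$ and a commutative subalgebra $F\subset\End^0(A)$ fixed pointwise by the Rosati involution of $\lambda$. Its \textbf{degree} is $[F:\Q]$.
\end{Def}

Such an $F$ is a product of totally real fields. The rational Tate module has even rank over each of them, so the degree is at most $g$. We use the quasi-isogeny $(1,\lambda):A\times A\to X_A$ to regard $M_2(F)$ as a subalgebra of $\End^0(X_A)$. On it, $\dagger$ is the adjugate $\mat abcd\mapsto\mat d{-b}{-c}a$.

\begin{Prop}[Normal form]\label{Normal}
If $B$ is a Fourier-Mukai partner of $A$, then there are a real pair $(\lambda,F)$ on $A$ and a Lagrangian projector $e\in M_2(F)$ with $\im e\iso B$.
\end{Prop}
\begin{proof}
By Proposition \ref{OP} and Lemma \ref{Transverse}, there is an isometry $f=\mat abcd:X_A\to X_B$ such that $c$ is an isogeny. Let $\mu:\wh B\to B$ be a polarization. For any integer $N$,
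\[
e=f^{-1}\mat1{-N\mu}00f
\]
is a Lagrangian projector with image $B$. Its lower left entry $\lambda$ is a fixed symmetric homomorphism plus $N\wh c\mu c$, so it is a polarization for $N\gg0$. Write $e=\mat\alpha\beta\lambda{1-\wh\alpha}$. The equation $e^2=e$ gives $\lambda\alpha=\wh\alpha\lambda$ and $\beta\lambda=\alpha-\alpha^2$. Thus $(\lambda,\Q[\alpha])$ is a real pair, and $e$ is the element $\mat\alpha{\alpha-\alpha^2}1{1-\alpha}$ of $M_2(\Q[\alpha])$.
\end{proof}

\subsection{Local description and a lifting criterion}
We return to an abelian variety $A$ over $k$. For a prime $\ell\ne p$ let $T_\ell$ be its Tate module, and let $T_p$ be its covariant Dieudonn\'e module. Below, $q$ runs over all primes, including $p$. A family of lattices $T'_q\subset T_q\otimes\Q$, with $T'_p$ a Dieudonn\'e module and $T'_q=T_q$ for almost all $q$, determines an abelian variety $A(T')$ with a quasi-isogeny to $A$.

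Fix a real pair $(\lambda,F)$, and put $F_q=F\otimes\Q_q$. Through $\lambda$, the lattices of $\wh A$ are the dual lattices $T_q^\vee$. Set
\[
\OO=M_2(F)\cap\End(X_A),\qquad\OO_q=\OO\otimes\Z_q,\qquad U_q=\OO_q\cap\SL_2(F_q).
\]
The order $\OO_q$ consists of the matrices preserving $T_q\oplus T_q^\vee$. It is stable under $\dagger$, so $U_q$ is an open subgroup of $\SL_2(F_q)$. For an idempotent $\eps\in F_q$ preserving $T_q$, put
\[
e_\eps=\diag(\eps,1-\eps)\in\OO_q,\qquad T_q^\eps=\eps T_q\oplus(1-\eps)T_q^\vee.
\]
We say that a Lagrangian projector $e\in\OO$ has \textbf{type $\eps$ at $q$} if it is conjugate to $e_\eps$ under $U_q$.

\begin{Prop}\label{Local}
\leavevmode
\begin{enumerate}
\item Every Lagrangian projector $e\in\OO$ has a type $\eps_q$ at each prime $q$, and $\im e\iso A((t_qT_q^{\eps_q})_q)$ for some finite id\`ele $(t_q)$ of $F$.
\item Conversely, let $\eps_q\in F_q$ be idempotents preserving $T_q$, almost all equal to $1$. There is a Lagrangian projector $e\in\OO$ of type $\eps_q$ at each $q$ such that $\im e\iso A((T_q^{\eps_q})_q)$.
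\end{enumerate}
\end{Prop}
\begin{proof}
(1) Decompose $e_1$ and $1-e_1$ into orthogonal primitive idempotents of $\OO_q$. These are diagonal matrices. By the Krull-Schmidt theorem for the finite $\Z_q$-algebra $\OO_q$, we have $e=ue'u^{-1}$ with $u\in\OO_q^\times$ and $e'$ a sum of some of them. The condition $e^\dagger=1-e$ says that the trace is $1$, so $e'=\diag(\eps,1-\eps)$ for an idempotent $\eps=\eps_q$, which preserves $T_q$. The scalar $\det u=uu^\dagger$ is a unit of $\OO_q$. Hence
\[
u_q=u\cdot\bigl((\det u)^{-1}e_\eps+1-e_\eps\bigr)
\]
lies in $U_q$, and $e=u_qe_\eps u_q^{-1}$.

Write $e=\gamma e_1\gamma^{-1}$ with $\gamma\in\SL_2(F)$. For almost all $q$ we can take $\eps_q=1$ and $u_q=\gamma$. The matrix $\sigma_\eps=\mat\eps{\eps-1}{1-\eps}\eps\in\SL_2(F_q)$ conjugates $e_1$ to $e_\eps$. So $\gamma^{-1}u_q\sigma_\eps$ commutes with $e_1$, and equals $\diag(t_q,t_q^{-1})$ for some $t_q\in F_q^\times$. The quasi-isogeny $\gamma^{-1}:\im e\to A$ takes the lattice of $\im e$ to
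\[
\gamma^{-1}u_qe_\eps(T_q\oplus T_q^\vee)=t_qT_q^\eps.
\]

(2) By strong approximation for $\SL_2$, there is $\gamma\in\SL_2(F)$ lying in $U_q\sigma_{\eps_q}$ for all $q$. Then $e=\gamma e_1\gamma^{-1}$ lies in every $\OO_q$, and the preceding computation applies with $t_q=1$.
\end{proof}

\begin{Prop}[Lifting criterion]\label{Criterion}
Let $e\in\OO$ be a Lagrangian projector of type $\eps$ at $p$. Suppose $A$ has a finite lift $\ACal$ such that $\lambda$ and $F$ lift up to isogeny and $\eps$ lifts to an endomorphism of $\ACal[p^\infty]$. Then $A$ and $\im e$ lift together.
\end{Prop}
\begin{proof}
The ring $\OO'=M_2(F)\cap\End(X_\ACal)$ is a suborder of $\OO$. It agrees with $\OO$ at every prime $\ell\ne p$, because Tate modules are unchanged by specialization. By assumption $e_\eps\in\OO'_p$. Write $e=u_pe_\eps u_p^{-1}$ with $u_p\in U_p$. By strong approximation, choose $\gamma\in\SL_2(F)$ with
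\[
\gamma\in U_\ell\quad(\ell\ne p),\qquad\gamma\in u_p\cdot(\OO'_p\cap\SL_2(F_p)).
\]
Then $\gamma$ is an isometry of $X_A$, and $\gamma^{-1}e\gamma$ lies in $\OO'$. It is a Lagrangian projector of $X_\ACal$ whose image lifts $\im e$. We conclude by Corollary \ref{Relative}.
\end{proof}

\section{Real multiplication and transcendence degree}\label{secDim}
For an abelian variety $A$ over $\Omega$, let $\td(A)$ be the least transcendence degree, over the prime field, of an algebraically closed subfield over which $A$ is defined. Homomorphisms and prime-to-$p$ level structures are defined over any such subfield. So $\td(A)$ is the dimension of the Zariski closure, over the prime field, of the point of $A$ in any fine moduli scheme of polarized abelian varieties. Isogenies of degree invertible in $\Omega$ do not change $\td$.

\begin{Lemma}\label{CharZero}
If an abelian variety $A$ of dimension $g$ over $k$ has a lift whose geometric generic fiber carries a real pair of degree $g$, then $\td(A)\le g$.
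\end{Lemma}
\begin{proof}
The geometric generic fiber is isogenous to a product of Hilbert-Blumenthal abelian varieties, so it has $\td\le g$. After extending the base ring, the lift defines a point of a fine moduli scheme over $\Z_{(p)}$. The closure of this point is integral, flat and of finite type over $\Z_{(p)}$, with generic fiber of dimension at most $g$. Its special fiber then has dimension at most $g$, and contains the point of $A$.
\end{proof}

From now on $\Omega$ has characteristic $p$.

\subsection{Parameters coming from isogenies}
Let $\GG$ be a $p$-divisible group over $\Fpb$ with symmetric Newton polygon $\nu$. List its simple isogeny factors, with repetitions, by increasing slope, and let the $i$-th have dimension $m_i$ and codimension $n_i$. The quasi-isogenies out of $\GG_\Omega$ are the $\Omega$-points of the reduced Rapoport-Zink space of $\GG$. This is a scheme locally of finite type over $\Fpb$, and by \cite[Theorem B]{Vie} its dimension is
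\begin{equation}\label{rFormula}
r(\nu)=\sum_i\frac{(m_i-1)(n_i-1)}2+\sum_{i<i'}m_in_{i'}.
\end{equation}

\begin{Lemma}\label{Threshold}
We have $r(\nu)\le w(\nu)$ if and only if $w(\nu)\le3$.
\end{Lemma}
\begin{proof}
Put $a_i=\min(m_i,n_i)$, so that $w=\sum a_i$. As $m_i$ and $n_i$ are coprime, $(m_i-1)(n_i-1)\ge a_i(a_i-1)$. Hence
\[
r\ge\sum_i\binom{a_i}2+\sum_{i<i'}a_ia_{i'}=\binom w2,
\]
which exceeds $w$ when $w\ge4$.

Suppose $w\le3$. Factors of slope $0$ or $1$ do not contribute to \eqref{rFormula}, so we discard them. By the symmetry of $\nu$, every remaining factor has $a_i=1$, at most one has slope less than $1/2$, and at most one has slope greater than $1/2$. The first sum in \eqref{rFormula} then vanishes, and each term of the second is $1$. Thus $r=\binom w2\le w$.
\end{proof}

\begin{Lemma}\label{Isogeny}
Let $A'$ be an abelian variety over $\Omega$ with $A'[p^\infty]\iso\GG_\Omega$. Every abelian variety $A$ isogenous to $A'$ satisfies $\td(A)\le\td(A')+r(\nu)$. Equality holds for some $A$ over an algebraically closed extension of $\Omega$.
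\end{Lemma}
\begin{proof}
Up to a prime-to-$p$ isogeny, $A$ is determined by $A'$ and a point $z$ of the Rapoport-Zink space. This gives the inequality.

Now let $z$ be generic over $\Omega$ in a component of dimension $r(\nu)$, and suppose that the resulting $A$ is defined over an algebraically closed field $\Omega_1$. Homomorphisms between $p$-divisible groups do not change under extensions of algebraically closed fields. So the quasi-isogeny $\GG\to A[p^\infty]$ is defined over $\Omega_1$, and hence so are $z$ and $A'$. The moduli of $A'$ lie in $\Omega$, while the coordinates of $z$ have transcendence degree $r(\nu)$ over $\Omega$. Therefore $\Omega_1$ has transcendence degree at least $\td(A')+r(\nu)$.
\end{proof}

\subsection{Parameters coming from extensions}\label{secTwoSlopes}
Let $L/\Q_p$ be a field extension of degree $n$. Let $G',G''$ be isoclinic $p$-divisible groups over $\Fpb$ with actions of $\OO_L$, both of height $n$, and of dimensions $j$ and $n-j$, where $2j<n$.

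We use the internal Hom of \cite[\S4.1]{CS}. It is a $p$-divisible group $\HCal$ such that $\HCal[p^N]$ is a closed subgroup scheme of $\underline{\Hom}(G'[p^N],G''[p^N])$ and $T_p\HCal=\underline{\Hom}(G',G'')$. Its isocrystal consists of the linear maps from the isocrystal of $G'$ to that of $G''$. In particular $\HCal$ is isoclinic of slope $(n-2j)/n>0$, so it is a formal group.

Let $\HCal^L\subset\HCal$ be the closed subgroup on which the two actions of $\OO_L$ agree. It is the kernel of an endomorphism, since $\OO_L$ is generated by one element over $\Z_p$. Its reduced subgroup $\HCal^L_{\rm red}$ is $p$-divisible, with isocrystal the space of $L$-linear maps, which has dimension $n$. Hence
\begin{equation}\label{dimH}
\dim\HCal^L=n-2j.
\end{equation}

Let $R$ be a local Artinian $\Fpb$-algebra with residue field $\Fpb$, and let $h\in\HCal^L(R)$ be killed by $p^N$. Pushing out $0\to G'[p^N]\to G'\xrightarrow{p^N}G'\to0$ along $h$ gives an $\OO_L$-linear extension
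\[
0\longrightarrow G''_R\longrightarrow G_h\longrightarrow G'_R\longrightarrow0,
\]
whose class is additive in $h$. By rigidity, there are no nonzero homomorphisms between $G'_R$ and $G''_R$, and the endomorphisms of each are constant. It follows that the deformation $G_h$ of $G'\times G''$ determines the extension class, and that this class determines $h$. We use the same notation over complete local rings.

\begin{Lemma}\label{TwoSlopes}
Let $R=\Fpb[[t_1,\dots,t_m]]$, and let $G$ be an $\OO_L$-linear extension of $G'_R$ by $G''_R$ which splits over the perfection $R^{\rm perf}$. Then $G\iso G_h$ for a morphism $h:\Spf R\to\HCal^L$.
\end{Lemma}
\begin{proof}
Let $s$ be a splitting over $R^{\rm perf}$, and let $s_0$ be its closed fiber. The splitting $s_0$ is unique, hence $\OO_L$-linear. Let $R/I$ be an Artinian quotient. By rigidity of quasi-isogenies, $p^Ns_0$ lifts uniquely to an $\OO_L$-linear map $s_I:G'\to G$ over $R/I$ for $N\gg0$. Its restriction to $G'[p^N]$ is a map $h_I:G'[p^N]\to G''[p^N]$, and $s_I$ exhibits $G_{R/I}$ as the pushout along $h_I$.

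Over the faithfully flat $R/I$-algebra $R^{\rm perf}/IR^{\rm perf}$, the map $h_I$ is the restriction of the homomorphism $s_I-p^Ns:G'\to G''$. So $h_I\in\HCal^L(R/I)$. These points are compatible as $I$ varies, by the uniqueness noted above.
\end{proof}

\subsection{The parameter count}
Let $(\lambda,F)$ be a real pair of degree $g$ on $A$. For a place $v\mid p$ of $F$, put $n_v=[F_v:\Q_p]$. The $v$-part of the isocrystal of $A$ is self-dual of height $2n_v$, and each of its isoclinic parts has height divisible by $n_v$. So it has slopes $j_v/n_v$ and $1-j_v/n_v$, each with multiplicity $n_v$, where either $2j_v=n_v$, or $j_v$ is an integer with $2j_v<n_v$. In particular
\begin{equation}\label{leafDim}
\sum_{v\mid p}(n_v-2j_v)=g-w(A).
\end{equation}

\begin{Prop}\label{Upper}
If $A$ has dimension $g$ and Newton polygon $\nu$, and carries a real pair of degree $g$, then
\[
\td(A)\le g-w(\nu)+r(\nu).
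\]
\end{Prop}
\begin{proof}
By the Dieudonn\'e-Manin classification, $A$ is $F$-linearly isogenous to an abelian variety $A'$ with an action of the maximal order $\OO_F$ and with $A'[p^\infty]\iso\prod_v\GG_{v,\Omega}$. Here $\GG_v$ is defined over $\Fpb$, and is either isoclinic or a product of two isoclinic groups. By Lemma \ref{Isogeny}, it suffices to show $\td(A')\le g-w(\nu)$.

Spread out $A'$, with its $\OO_F$-action, a polarization and a level structure, over a smooth connected $\Fpb$-variety $S$ of dimension $\td(A')$. After shrinking $S$, the Newton polygon is constant and the map to the moduli scheme is quasi-finite. Let $R$ be the completed local ring of $S$ at a closed point, and let $\prod_vG_v$ be the $p$-divisible group over $R$.

Each $\GG_v$ is completely slope divisible, and hence so is $G_v$ (\cite[Corollary 1.5, Proposition 2.3]{OZ}). Thus $G_v$ has a slope filtration. Its graded pieces are constant (\cite[Corollary 1.10]{OZ}), and it splits over $R^{\rm perf}$ (\cite[Proposition 1.3]{OZ}). So $G_v$ is constant if $2j_v=n_v$. Otherwise Lemma \ref{TwoSlopes} gives $G_v\iso G_{h_v}$ for a morphism $h_v$ from $\Spf R$ to a formal group of dimension $n_v-2j_v$.

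On the common zero locus of the $h_v$, the $p$-divisible group is a trivial deformation. By the Serre-Tate theorem the same is true of the abelian scheme, so this locus is Artinian by quasi-finiteness. Hence $\dim R\le\sum_v(n_v-2j_v)=g-w(\nu)$.
\end{proof}

\section{The case $w\le3$}\label{secSmall}

\begin{Prop}\label{Regular}
Let $A$ be an abelian variety of dimension $g$ over $k$ with $w(A)\le3$. Let $\lambda,\mu:A\to\wh A$ be the classes of two line bundles, with $\lambda$ ample, and assume that $\Q[\lambda^{-1}\mu]$ has degree $g$. Then $A$ has a finite lift to which $\lambda$ and $\mu$ extend.
\end{Prop}
\begin{proof}
The deformation ring of $A$ is a power series ring over $W(k)$ in $g^2$ variables. The locus to which the class of a line bundle extends is cut out by $g(g-1)/2$ equations (\cite[Theorem 2.3.3]{OortLocal}). So the deformation ring $R$ of $(A,\lambda,\mu)$ satisfies
\[
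\dim R\ge1+g^2-g(g-1)=g+1.
\]

The universal deformation is algebraizable, being polarized. Let $\mathfrak q\subset R$ be a prime containing $p$, and let $A_{\mathfrak q}$ be the geometric fiber at $\mathfrak q$. The ring $R/\mathfrak q$ is a quotient of a completed local ring of a moduli scheme of polarized abelian varieties over $k$, so $\dim R/\mathfrak q\le\td(A_{\mathfrak q})$. The variety $A_{\mathfrak q}$ carries a real pair of degree $g$. Newton polygons rise under specialization, so $w(A_{\mathfrak q})\le w(A)\le3$. By Proposition \ref{Upper} and Lemma \ref{Threshold}, $\td(A_{\mathfrak q})\le g$.

Thus $\dim R/pR\le g<\dim R$. Hence $R[1/p]\ne0$, and $R$ has a point over a finite extension of $W(k)$.
\end{proof}

To remove the assumption on the degree we pass to $p$-divisible groups, which always have enough endomorphisms. A quasi-polarization of $G$ is a quasi-isogeny $G\to G^t$ inducing an alternating form on the isocrystal.

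\begin{Prop}\label{LocalLift}
Let $G$ be a $p$-divisible group over $k$ with a quasi-polarization $\lambda$, and assume $w(G)\le3$. Let $\alpha\in\End^0(G)$ be semisimple and self-adjoint for $\lambda$. Then $G$ has a lift over a finite extension of $W(k)$ to which $\lambda$ and $\alpha$ lift up to isogeny.
\end{Prop}
\begin{proof}
Let $n=\dim G$ and $D=\End^0(G)$, and let $S\subset\Hom^0(G,G^t)$ be the $\Q_p$-subspace of elements inducing alternating forms. Extend scalars to an algebraic closure of $W(k)[1/p]$. The isocrystal becomes a vector space $N=\bigoplus_sN_s$ graded by slopes, $D$ becomes its algebra of graded endomorphisms, and $S$ becomes the space of alternating forms pairing each $N_s$ with $N_{1-s}$.

Call $(\lambda',\mu')\in S^2$ regular if $\lambda'$ is invertible and $\lambda'^{-1}\mu'$ has $n$ distinct eigenvalues. A self-adjoint operator on a symplectic plane is a scalar. So a regular pair decomposes $N$ into $n$ orthogonal graded eigenplanes. Each of them either lies in $N_{1/2}$, or is the sum of a line in $N_s$ and a line in $N_{1-s}$. Any two such decompositions, together with their symplectic forms, are conjugate under a graded automorphism of $N$.

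The eigenspaces of $\alpha$ are graded and symplectic, so they can be split into planes of this kind. Hence there is a self-adjoint $\beta$ commuting with $\alpha$ such that $(\lambda,\lambda\beta)$ is regular. We can take $\beta\in D$, since regularity is an open condition on a $\Q_p$-vector space. Put $L=\Q_p[\beta]$. As $\alpha$ is a scalar on each eigenplane of $\beta$, it lies in $L$. By the previous paragraph, the morphism of $\Q_p$-varieties
\[
D^\times\times L\longrightarrow S^2,\qquad(u,x)\longmapsto(u^t\lambda u,\ u^t\lambda xu)
\]
is dominant, hence generically smooth. So the pairs obtained from $u\in D^\times$ and generators $x$ of $L$ contain a nonempty $p$-adically open subset of $S^2$.

There is an abelian variety $A_0$ over $k$ with a quasi-isogeny $A_0[p^\infty]\to G$ and with $\End^0(A_0)\otimes\Q_p=D$, namely a hypersymmetric one (\cite{CO}). For it, $\NS(A_0)\otimes\Q_p=S$. By weak approximation, our open set contains a pair $(\lambda_0,\mu_0)\in\NS(A_0)_\Q^2$ with $\lambda_0$ ample. Say it is the image of $(u,x)$.

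Composing the given quasi-isogeny with $u$, we obtain an abelian variety $A_1$ isogenous to $A_0$ such that $A_1[p^\infty]=G$. On it, $\lambda$ is induced by a $\Q$-polarization and $\lambda x$ by a class in $\NS(A_1)_\Q$. Proposition \ref{Regular} applies to multiples of these two classes. It gives a lift of $G$ to which $\lambda$ and $x$ lift up to isogeny, and $\alpha\in\Q_p[x]$.
\end{proof}

\begin{Cor}\label{LiftPair}
Let $(\lambda,F)$ be a real pair on an abelian variety $A$ over $k$ with $w(A)\le3$, and let $\eps\in F_p$ be an idempotent preserving $T_p$. There is a finite lift $\ACal$ such that $\lambda$ and $F$ lift up to isogeny and $\eps$ lifts to an endomorphism of $\ACal[p^\infty]$. In particular, (1) implies (2) in Theorem \ref{MainBundles}.
\end{Cor}
\begin{proof}
Write $F=\Q[\alpha]$. The idempotent $\eps$ gives a $\lambda$-orthogonal decomposition $A[p^\infty]=G_1\times G_2$, compatible with $\alpha$, with $w(G_i)\le3$. Lift each $G_i$ by Proposition \ref{LocalLift}, over a common ring. By the Serre-Tate theorem, the product of these lifts defines a formal lift of $A$ to which multiples of $\lambda$ and $\alpha$ extend. It is algebraizable because $\lambda$ is ample.

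For the last statement, let $\lambda,\mu$ be the classes of $M_1,M_2$, and take $F=\Q[\lambda^{-1}\mu]$ and $\eps=1$. If $N\mu$ lifts, the pullback of the Poincar\'e bundle along its graph lifts $M_2^{\otimes2N}$ up to a point of $\wh A(k)$. That point lifts by smoothness. The same applies to $M_1$.
\end{proof}

\begin{Prop}\label{SmallCase}
If $A,B$ are derived equivalent abelian varieties over $k$ with $w(A)\le3$, then they lift together.
\end{Prop}
\begin{proof}
By Proposition \ref{Normal}, $B\iso\im e$ for a real pair $(\lambda,F)$ and a Lagrangian projector $e\in M_2(F)$. By Proposition \ref{Local}, $e$ has some type $\eps$ at $p$. Corollary \ref{LiftPair} supplies the lift required in Proposition \ref{Criterion}.
\end{proof}

\section{The supersingular case}\label{secSS}
For a supersingular variety of dimension at least $4$, the real pair of Proposition \ref{Normal} need not lift. We replace it by a smaller one which produces the same partner.

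\begin{Prop}\label{SSCase}
Any two derived equivalent supersingular abelian varieties $A,B$ over $k$ lift together.
\end{Prop}
\begin{proof}
By Proposition \ref{SmallCase} we may assume $g\ge2$. The algebra $D=\End^0(A)$ consists of the $g\times g$ matrices over a definite quaternion algebra. For each prime $q$, the algebra $D_q=D\otimes\Q_q$ is the full endomorphism algebra of $T_q\otimes\Q$ (as an isocrystal if $q=p$).

By Propositions \ref{Normal} and \ref{Local}, we have $B\iso A((t_qT_q^{\eps_q})_q)$ for some real pair $(\lambda,F)$. Put $\eps=\eps_p$, and define $T'$ by $T'_p=T_p^\eps$ and $T'_\ell=T_\ell$ for $\ell\ne p$. Then $B\iso A(xT')$ for a finite id\`ele $x$ of $D$ with $x_p=t_p$.

\emph{Step 1: we simplify $x$.} The group of elements of reduced norm $1$ in $D$ is simply connected and isotropic, so it satisfies strong approximation. Also $\Nrd(D^\times)=\Q_{>0}$. Therefore the isomorphism class of $A(xT')$ depends only on the class of $\Nrd(x)$ in
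\begin{equation}\label{classes}
\mathbb A_f^\times\Big/\Q_{>0}\cdot U\cdot\prod_{\ell\ne p}\Z_\ell^\times\ \iso\ \Z_p^\times/U,
\end{equation}
where $U=\Nrd(\Aut(T'_p))$ is an open subgroup of $\Z_p^\times$.

This class is a square. Indeed, each $\Nrd(t_q)$ is a square, because the Tate module has even rank over each factor of $F$. And for $\ell\ne p$ the index $[T_\ell^{\eps_\ell}:T_\ell]$ is a square, being the index of a lattice in its dual for an alternating form.

By Dirichlet's theorem, the class is represented by $\ell^2\in\Z_p^\times$ for some prime $\ell\ne p$, which we now fix. An id\`ele which is $1$ away from $\ell$ and has valuation $-2$ at $\ell$ has the same class in \eqref{classes}. Hence $B\iso A(T'')$ whenever
\begin{equation}\label{target}
T''_p=T_p^\eps,\qquad[T''_\ell:T_\ell]=\ell^2,\qquad T''_q=T_q\quad(q\ne p,\ell).
\end{equation}

\emph{Step 2: we choose a new real pair.} The space $\NS(A)\otimes\Q_\ell$ consists of all alternating forms on $T_\ell\otimes\Q$. By weak approximation, there is a $\Q$-polarization $\lambda'$, arbitrarily close to $\lambda$ at $p$, for which $T_\ell$ has index $\ell^2$ in its dual. Every idempotent of $D_p$ is conjugate to a diagonal one, so there is also an idempotent $\eta\in D$ arbitrarily close to $\eps$ at $p$. Let $*$ be the Rosati involution of $\lambda'$, and let
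\[
\eps'=\eta(\eta+\eta^*-1)^{-1}\in D
\]
be the $\lambda'$-orthogonal projector onto the image of $\eta$. It tends to $\eps$ in $D_p$ as $(\lambda',\eta)$ tends to $(\lambda,\eps)$.

If the approximations are close enough, then $T_p$ has the same dual for $\lambda'$ as for $\lambda$. Moreover $z=\eps'\eps+(1-\eps')(1-\eps)$ is then so close to $1$ that it stabilizes $T_p$, $T_p^\vee$ and $T_p^\eps$. Since $\eps'=z\eps z^{-1}$, the idempotent $\eps'$ preserves $T_p$, and $T_p^{\eps'}=T_p^\eps$.

Apply Proposition \ref{Local}(2) to the real pair $(\lambda',\Q[\eps'])$, with the idempotent $\eps'$ at $p$, $0$ at $\ell$, and $1$ elsewhere. We get a Lagrangian projector of type $\eps'$ at $p$ whose image has lattices satisfying \eqref{target}. So its image is isomorphic to $B$.

\emph{Step 3: we lift.} Let $A_1,A_2\subset A$ be the abelian subvarieties cut out by $\eps'$ and $1-\eps'$. They are $\lambda'$-orthogonal. The isogeny $A_1\times A_2\to A$ has degree prime to $p$, since $\eps'$ preserves $T_p$. By \cite{NO}, each $A_i$ has a finite lift to which a multiple of $\lambda'|_{A_i}$ extends. Dividing their product by the unique lift of the kernel of the isogeny, we obtain a finite lift of $A$ satisfying the hypothesis of Proposition \ref{Criterion}.
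\end{proof}

\section{Partners which do not lift together}\label{secCounter}
Let $\nu$ be a symmetric Newton polygon of dimension $g$ which is not supersingular and has $w(\nu)\ge4$. In particular $g\ge5$.

\subsection{An abelian variety with too many moduli}
Write $\nu$ as a sum of pieces indexed by a letter $v$. A piece of the first kind has slopes $j_v/n_v$ and $1-j_v/n_v$, each with multiplicity $n_v$, where $j_v$ is an integer with $2j_v<n_v$. A piece of the second kind has slope $1/2$ with multiplicity $2$, and for it we put $n_v=1$. Fix a prime $\ell\ne p$.

By weak approximation and Krasner's lemma, there is a totally real field $F$ of degree $g$ with the following properties:
\begin{itemize}
\item $p$ is unramified in $F$, with one place $v$ of degree $n_v$ for each piece;
\item $\ell$ splits completely, into places $\mathfrak l_1,\dots,\mathfrak l_g$;
\item the Galois closure of $F$ has group $S_g$, so the only subfields of $F$ are $\Q$ and $F$.
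\end{itemize}
The last property is arranged by prescribing factorizations at auxiliary primes. Next, choose a totally imaginary quadratic extension $K/F$ which is split at the places of the first kind and at $\mathfrak l_2$, and inert at the places of the second kind and at $\mathfrak l_1,\mathfrak l_3$. Since $\mathfrak l_1$ and $\mathfrak l_2$ behave differently, $K$ contains no imaginary quadratic field. Hence every proper subfield of $K$ is totally real.

\begin{Prop}\label{Big}
Over some algebraically closed field of characteristic $p$, there is an abelian variety $A$ with Newton polygon $\nu$ such that
\[
F\subset\End^0(A)\subset K\qquad\text{and}\qquad\td(A)>g.
\]
\end{Prop}
\begin{proof}
Choose a CM type of $K$ which, for each $v$ of the first kind, contains $j_v$ embeddings at one of the two places above $v$ and $n_v-j_v$ at the other. Let $A_0$ be the reduction to $\Fpb$ of an abelian variety of this type. By the Shimura-Taniyama formula its Newton polygon is $\nu$. As $\nu$ is not supersingular, no positive power of the Frobenius element of $A_0$ is real. So every such power generates $K$, and $\End^0(A_0)=K$.

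After an isogeny, we may assume that $\OO_F$ acts on $A_0$ and that $\GG=A_0[p^\infty]$ is a product $\prod_v\GG_v$, where for $v$ of the first kind $\GG_v=G'_v\times(G'_v)^t$ with $G'_v$ isoclinic of dimension $j_v$. Since $p$ is unramified in $F$, the Lie algebra of $A_0$ is then free of rank one over $\OO_F\otimes\Fpb$.

For $v$ of the first kind, form the group $\HCal_{v,\rm red}^{F_v}$ of \S\ref{secTwoSlopes} for $G'_v$ and $(G'_v)^t$. Let $\Spf R$ be the product of these formal groups. By \eqref{dimH} and \eqref{leafDim}, $R$ is a power series ring in $g-w(\nu)$ variables. Take the tautological extensions $G_h$ at the places of the first kind and the constant groups at the others. By the Serre-Tate theorem they define an $\OO_F$-linear deformation of $A_0$ over $R$.

An $\OO_F$-linear polarization of $A_0$ extends to this deformation (\cite[\S1]{Rap}): the Hodge filtration is a direct summand of rank one in a module of rank two, so it is automatically isotropic. The deformation is therefore algebraizable. Let $A'$ be its geometric generic fiber, over a field $\Omega$. By specialization, $F\subset\End^0(A')\subset K$. Since $G_h$ determines $h$, the map from $\Spf R$ to the deformation space of $A_0$ is a closed immersion, and so $\td(A')\ge g-w(\nu)$.

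For every $N$, the tautological point $h$ becomes divisible by $p^N$ on a finite flat cover of $\Spf R$. Over $\Omega$, the extensions therefore split on $p^N$-torsion, and $A'[p^N]\iso\GG[p^N]_\Omega$. Taking $N$ large gives $A'[p^\infty]\iso\GG_\Omega$ (\cite[Corollary 1.7]{OortFol}). By Lemmas \ref{Isogeny} and \ref{Threshold}, some $A$ isogenous to $A'$ has $\td(A)\ge g-w(\nu)+r(\nu)>g$.
\end{proof}

Moduli schemes of polarized abelian varieties have dimension $g(g+1)/2$ (\cite{NO}). So $A$ can be taken over any $k$ of transcendence degree at least $g(g+1)/2$.

\begin{Cor}\label{NoTwoBundles}
In Theorem \ref{MainBundles}, (2) implies (1).
\end{Cor}
\begin{proof}
For every symmetric polygon with $w\ge4$, there is an abelian variety $A$ with that polygon which has $\td(A)>g$ and carries a real pair $(\lambda,\Q[\alpha])$ of degree $g$. In the non-supersingular case this is Proposition \ref{Big}, since Rosati involutions fix $F$. In the supersingular case, apply Lemmas \ref{Isogeny} and \ref{Threshold} to the $g$-th power of a supersingular elliptic curve, with the algebra $\Q^g$. Let $M_1,M_2$ represent positive multiples of $\lambda,\lambda\alpha$. By Lemma \ref{CharZero}, no positive powers of both extend to a lift.
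\end{proof}

\subsection{The partner}
\begin{Prop}\label{Counter}
Assume that $k$ has transcendence degree at least $g(g+1)/2$. There are derived equivalent abelian varieties $A,B$ over $k$ with Newton polygon $\nu$ such that no lifts of $A$ and $B$ have derived equivalent geometric generic fibers.
\end{Prop}
\begin{proof}
Take $A$ as in Proposition \ref{Big}, with a polarization $\lambda$. Every Rosati involution on $\End^0(A)\subset K$ is complex conjugation. So $(\lambda,F)$ is a real pair, and the algebra of any real pair on $A$ is $\Q$ or $F$.

The places $\mathfrak l_i$ decompose $T_\ell\otimes\Q$ into orthogonal symplectic planes $V_1,\dots,V_g$. Let $\Lambda_i\subset V_i$ be the lattice spanned by a symplectic basis $x_i,y_i$. For a lattice $T\subset\bigoplus V_i$, define
\[
\operatorname{par}(T)=\bigl(\operatorname{ord}_\ell[\operatorname{pr}_1T:\Lambda_1],\ \operatorname{ord}_\ell[\operatorname{pr}_3T:\Lambda_3]\bigr)\in(\Z/2)^2.
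\]
This is unchanged when $T$ is multiplied by an element of $F_\ell^\times$. It is also unchanged by $\End^0(A)^\times$: as $\mathfrak l_1$ and $\mathfrak l_3$ are inert in $K$, the determinants on $V_1$ and $V_3$ have even valuation. So every abelian variety isogenous to $A$ has a well-defined invariant $\operatorname{par}$, computed from its Tate module using any quasi-isogeny to $A$.

Consider the lattice
\[
\Lambda_{12}=\langle x_1,\ x_2,\ y_1+y_2,\ \ell y_1\rangle\subset V_1\oplus V_2.
\]
Its dual is $\Lambda_1+\Lambda_2+\Z_\ell\cdot\ell^{-1}(x_1-x_2)$. Thus $\Lambda_{12}$ projects onto $\Lambda_1$, while its dual projects onto a lattice containing $\Lambda_1$ with index $\ell$. Define $\Lambda_{34}\subset V_3\oplus V_4$ in the same way. After replacing $A$ by a variety related to it by an $\ell$-power isogeny, which preserves $\td(A)$, we may assume
\[
T_\ell=\Lambda_{12}\oplus\Lambda_{34}\oplus\Lambda_5\oplus\dots\oplus\Lambda_g.
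\]
Then $\operatorname{par}(A)=(0,0)$ and $\operatorname{par}(\wh A)=(1,1)$.

Let $\eps_\ell\in F_\ell$ be the idempotent with kernel $V_3\oplus V_4$, and put $\eps_q=1$ for $q\ne\ell$. By Propositions \ref{Local}(2) and \ref{OP}, the variety $B=A((T_q^{\eps_q})_q)$ is a Fourier-Mukai partner of $A$. It has $\operatorname{par}(B)=(0,1)$.

Suppose that $\ACal,\BCal$ are lifts of $A,B$ with derived equivalent geometric generic fibers. Proposition \ref{Normal} gives a real pair $(\lambda',F')$ on the geometric generic fiber of $\ACal$, and a Lagrangian projector $e\in M_2(F')$ whose image is isomorphic to the geometric generic fiber of $\BCal$. After extending the base ring, these data are defined over its fraction field, and they extend to the abelian schemes by the N\'eron property. They specialize to a real pair $(\lambda',F')$ on $A$ and a Lagrangian projector $e\in M_2(F')$ with image $B$.

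Since $\td(A)>g$, Lemma \ref{CharZero} excludes $F'=F$. So $F'=\Q$. The only idempotents of $\Q_\ell$ are $0$ and $1$. By Proposition \ref{Local}(1), some quasi-isogeny therefore takes the Tate module of $B$ to a scalar multiple of $T_\ell$ or of its $\lambda'$-dual. Hence $\operatorname{par}(B)$ equals $\operatorname{par}(A)$ or $\operatorname{par}(\wh A)$, a contradiction.
\end{proof}

\end{document}
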